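\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\g}{\gamma}

\begin{document}

\title[Sharp ergodic theorems for arithmetic spheres]{Sharp maximal and pointwise ergodic theorems for arithmetic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic averages, for three commuting transformations, over the sets
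\[
\mathbf S_c^3(\la):=\{x\in\Z^3:\lfloor|x_1|^c\rfloor+\lfloor|x_2|^c\rfloor+\lfloor|x_3|^c\rfloor=\la\}.
\]
For every $c\in(1,3/2)$ we prove that the pointwise ergodic theorem holds on $L^p$, $p<\infty$, if and only if $p\ge\frac3{3-c}$. The maximal function is bounded on $\ell^p(\Z^3)$ exactly when $p>\frac3{3-c}$, and it is of weak type at the critical exponent. Iosevich, Langowski, Mirek and Szarek had obtained these theorems for $c\in(1,11/10)$ and $p>\frac{11-4c}{11-7c}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $c>1$ and write $Q(x):=\lfloor|x_1|^c\rfloor+\lfloor|x_2|^c\rfloor+\lfloor|x_3|^c\rfloor$. For $\la\in\Z_+$ the arithmetic sphere and its counting function are
\[
\mathbf S_c^3(\la):=\{x\in\Z^3:Q(x)=\la\},\qquad r_c(\la):=\#\mathbf S_c^3(\la).
\]
Iosevich, Langowski, Mirek and Szarek \cite{ILMS} proposed these sets as models for the discrete Euclidean spheres. They proved maximal and pointwise ergodic theorems for $c$ close to $1$, and asked for the optimal range of Lebesgue exponents. We answer this question, endpoint included, for every $c\in(1,3/2)$. The critical exponent is
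\[
p_c:=\frac3{3-c}.
\]

\subsection{Lattice points on arithmetic spheres}
The averages can be normalized thanks to the following result.

\begin{thm}\label{thm:count}
Let $c\in(1,3/2)$. Then, as $\la\to\infty$,
\[
r_c(\la)\sim\frac{8\Gamma(1+1/c)^3}{\Gamma(3/c)}\la^{3/c-1},\qquad
\frac1{r_c(\la)}\sum_{x\in\mathbf S_c^3(\la)}e^{2\pi ix\cdot\xi}\to0\quad\text{for every }\xi\in\T^3\setminus\{0\}.
\]
\end{thm}

The asymptotic formula is proved in \cite{ILMS} for $c<9/8$. Konyagin \cite{Ko} showed that two summands represent all large integers when $c<3/2$. See Yoshida \cite{Y} for binary asymptotics, and Luo and Yu \cite{LY} for the ternary problem. Theorem \ref{thm:count} is only a tool here, and we claim no priority for the asymptotic formula.

\subsection{Ergodic theorems and maximal estimates}
A measure-preserving system $(X,\nu,T)$ is a $\sigma$-finite measure space with commuting invertible measure-preserving maps $T_1,T_2,T_3$. For all $\la$ beyond the last empty sphere put
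\[
A^c_\la f(x):=\frac1{r_c(\la)}\sum_{n\in\mathbf S_c^3(\la)}f(T_1^{n_1}T_2^{n_2}T_3^{n_3}x),\qquad A^c_*f:=\sup_\la|A^c_\la f|.
\]
For the shifts on $\Z^3$ these operators are denoted by $M^c_\la$ and $M^c_*$. Our main result reads as follows.

\begin{thm}\label{thm:erg}
Let $c\in(1,3/2)$ and $p\in(1,\infty)$, let $(X,\nu,T)$ be a measure-preserving system, and let $f\in L^p(X)$.
\begin{itemize}
\item[(i)] (Mean ergodic theorem). $A^c_\la f$ converges in $L^p(X)$ as $\la\to\infty$.
\item[(ii)] (Pointwise ergodic theorem). If $p\ge p_c$, then $A^c_\la f$ converges almost everywhere.
\item[(iii)] (Maximal ergodic theorem). If $p>p_c$, then $\|A^c_*f\|_{L^p}\lesssim\|f\|_{L^p}$. If $p=p_c$, then $\|A^c_*f\|_{L^{p,\infty}}\lesssim\|f\|_{L^p}$.
\end{itemize}
Along a lacunary set of radii, almost everywhere convergence and the strong maximal inequality hold for all $p\in(1,\infty)$. For each $p\in[1,p_c)$ there are a probability system and an $f\in L^p(X)$ with $\limsup_\la A^c_\la f=\infty$ everywhere.
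\end{thm}

Part (iii) is transferred from the following discrete statement.

\begin{thm}\label{thm:max}
Let $c\in(1,3/2)$.
\begin{itemize}
\item[(i)] (Full averages). $M^c_*$ is of weak type $(p,p)$ on $\Z^3$ if and only if $p\ge p_c$. It is bounded on $\ell^p(\Z^3)$ if and only if $p>p_c$.
\item[(ii)] (Lacunary averages). For every lacunary $\mathbb D\subset\Z_+$ the operator $f\mapsto\sup_{\la\in\mathbb D}|M^c_\la f|$ is bounded on $\ell^p(\Z^3)$ for $1<p\le\infty$.
\end{itemize}
\end{thm}

To our knowledge, the best earlier results are those of \cite{ILMS}. They require $c<11/10$ and, for the full averages, $p>\frac{11-4c}{11-7c}$. On that interval their exponent grows from $7/4$ to $2$, while $p_c$ grows from $3/2$ to $30/19$. The range $p>3/2$, suggested among the open problems of \cite{ILMS}, is too large. The correct exponent is $d/(d-c)$ with $d=3$, which was predicted there for $c>2$.

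For Euclidean spheres in $\Z^d$, $d\ge5$, the sharp range $p>d/(d-2)$ is due to Magyar, Stein and Wainger \cite{MSW}. At the endpoint, Ionescu \cite{I} proved the restricted weak type inequality, and Lai and Liu \cite{LL} recently proved the weak type inequality. Our necessary condition comes from the point mass, as in \cite{MSW}. Our summation over scales cuts the function at a height depending on the radius, as in \cite{LL}.

\subsection{Structure of the paper}
Theorem \ref{thm:count} is proved in Section \ref{sec:count} by the circle method and the spacing theorem of Robert and Sargos \cite{RS}. In Section \ref{sec:max} we deduce Theorem \ref{thm:max} from two incidence estimates for lattice points and thin shells, which take the place of the $\ell^2$ minor arc bound of \cite{ILMS}.

These estimates are proved in Section \ref{sec:inc}. We thicken the shell by an amount depending on the level set under study, and then separate high and low frequencies, in the spirit of Guth, Solomon and Wang \cite{GSW}. The low part is estimated bilinearly, after the broad--narrow reduction of Bourgain and Guth \cite{BG}. The high part is truncated, cap by cap, at the number of lattice points in the original thin shell. This leads to a problem about planks tangent to a cone, of the kind introduced by Wolff \cite{W}. We solve it with a weighted form of the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW}. Refined decoupling for cones appears in Harris \cite{Ha}, and Maldague and Ortiz \cite{MO} applied it to circle tangencies.

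Theorem \ref{thm:erg} is proved in Section \ref{sec:erg}. The incidence estimates use positivity and do not see the floor functions, so convergence needs a further argument. We dominate the averages by local Fourier coefficients of $f$, and apply Bourgain's uniform Wiener--Wintner argument \cite{B}.

\subsection{Open problems}
\begin{enumerate}
\item Do Theorems \ref{thm:erg} and \ref{thm:max} hold for $3/2\le c<2$? We have not been able to decide this. At $c=3/2$ we have $p_c=2$, and the expected number of points on a sphere of radius $R$ drops to $R^{3/2}$, the size of Hlawka's error term \cite{Hl}. Our power savings disappear there.
\item Is $d/(d-c)$ the critical exponent in dimensions $d\ge4$?
\item Do the averages $A^c_\la$ satisfy variational inequalities for $p>p_c$?
\end{enumerate}

\section{Notation}

\subsection{Basic notation}
From now on $c\in(1,3/2)$ is fixed, and all constants may depend on it. The scale $R$ is large, and
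\[
M:=R^{c-1},\qquad K:=R^{3-c},\qquad \Delta:=R^{3-2c}=R/M^2.
\]
Thus a sphere of radius $R$ has thickness about $1/M$ and about $K$ points, and $K^{p_c}=R^3$. We write $Y\lessapprox Z$ if $Y\le C_\eps R^\eps Z$ for every $\eps>0$.

We put $e(t):=e^{2\pi it}$ and $\sigma_\la:=\ind_{\mathbf S_c^3(\la)}$. For $z\in\R^3$ we write $\bar z:=(z_1,z_2)$, $|z|_c^c:=\sum_j|z_j|^c$ and $\|z\|:=\operatorname{dist}(z,\Z^3)$. Fourier transforms use the kernel $e(-x\cdot\xi)$. In convolutions and Fourier transforms, a function on a lattice is regarded as a sum of point masses. The measure $\mu_c$ on $\{|z|_c=1\}$ is defined by $\int F=\int_0^\infty r^2\int F(r\theta)\,d\mu_c(\theta)\,dr$. Its mass is $8c\,\Gamma(1+1/c)^3/\Gamma(3/c)$.

\subsection{Quoted results}
We use four results besides textbook facts. The numbering in \cite{ILMS} is that of the arXiv version.
\begin{itemize}
\item[(A)] \cite[Theorem 1.7]{ILMS}. The operator $F\mapsto\sup_{t>0}|\int F(\cdot-t\theta)\,d\mu_c(\theta)|$ is bounded on $L^p(\R^3)$ for $p>3/2$.
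\item[(B)] \cite[Lemma 4.9, Theorem 4.11]{ILMS}. Along any lacunary set, the maximal function of the kernels
$\mathcal K_\la(z):=\la^{-9/(4c)}\big(1+(\la^{3/(4c)-1}||z|_c^c-\la|)^{10}\big)^{-1}$
is bounded on $\ell^p(\Z^3)$ for $p>1$.
\item[(C)] \cite[Theorem 2]{RS}. The number of integer quadruples in $(P,2P]^4$ satisfying $|n_1^c+n_2^c-n_3^c-n_4^c|\le P^c/F$ is $O_\eps(P^\eps(P^2+P^4/F))$.
\item[(D)] \cite[Theorem 1.2]{BD}. Let $a_j$ be $\gtrsim D^{-1}$-separated points of a fixed disc in $\R^2$. Suppose that $u_j$, defined on $\R^4$, has Fourier support within $O(D^{-2})$ of
$\{t(a,1,-|a|^2/2):|t|\simeq1,\ |a-a_j|\lesssim D^{-1}\}$.
Then $\|\sum_ju_j\|_4^2\lesssim_\eps D^\eps\sum_j\|u_j\|_4^2$.
\end{itemize}

\section{Proof of Theorem \ref{thm:count}. Asymptotic formula}\label{sec:count}

\subsection{Exponential sum estimates}

\begin{lem}\label{lem:fourth}
Let $a\in C_c^\infty((0,\infty))$. Uniformly in $F\ge P\ge1$ and $\xi\in\R$,
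\[
\int_1^2\Big|\sum_{n\in\Z}a(n/P)e\big(uF(n/P)^c+n\xi\big)\Big|^4du\lesssim_\eps P^{2+\eps}.
\]
\end{lem}

\begin{proof}
Let $\mathcal I_\g(P,F;\alpha,\xi)$ be this integral with an exponent $\g>1$ in place of $c$, and with $n\in\Z+\alpha$. Let $\mathcal N_\g(P,F;\alpha)$ count the quadruples $n_i\in\Z+\alpha$, $n_i\simeq P$, with $|n_1^\g+n_2^\g-n_3^\g-n_4^\g|\le P^\g/F$. The cutoff $a$ and the constants in $n_i\simeq P$ may change between occurrences. The Fej\'er kernel gives $\mathcal I_\g\lesssim\mathcal N_\g$ and
\begin{equation}\label{eq:fejer}
\mathcal N_\g(P,F;\alpha)\lesssim\frac1F\int_0^F\Big|\sum_{n\in\Z+\alpha}a(n/P)e\big(t(n/P)^\g\big)\Big|^4dt.
\end{equation}
By (C) and a dyadic splitting of the sum, $\mathcal N_c(P,F;0)\lesssim P^\eps(P^2+P^4/F)$. This settles the case $F\ge P^2$.

Let $\g':=\g/(\g-1)$. By Poisson summation and stationary phase, the sum in $\mathcal I_\g$ equals
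\[
PF^{-1/2}\sum_{m\in\Z-\xi,\ m\simeq F/P}b_m(u)\,e\big(-C_\g Fu^{1-\g'}(mP/F)^{\g'}\big)+O(1),
\]
where $C_\g>0$ and the $b_m$ are bounded in $C^2([1/2,4])$. Expand the fourth power against a smooth cutoff in $u$, and integrate by parts twice. By Cauchy--Schwarz, every interval of length $1/F$ contains $O(\mathcal N_{\g'})$ of the resulting sums $\sum\pm(m_iP/F)^{\g'}$. Hence
\begin{equation}\label{eq:dual}
\mathcal I_\g(P,F;\alpha,\xi)\lesssim1+P^4F^{-2}\mathcal N_{\g'}(F/P,F;-\xi).
\end{equation}

First take $\g=c'$ and $\xi=0$. We get $\mathcal I_{c'}(P,F;\alpha,0)\lesssim P^{2+\eps}$ for $P\le F\le P^2$. For $t\le P$ the sum in \eqref{eq:fejer} is $O(P/(1+t)+P^{1/2})$, by the first and second derivative tests. Therefore $\mathcal N_{c'}(P,P^2;\alpha)\lesssim P^{2+\eps}$, uniformly in $\alpha$. Now take $\g=c$ in \eqref{eq:dual}. If $F\le P^2$, then $F\ge(F/P)^2$, so $\mathcal N_{c'}(F/P,F;-\xi)\lesssim(F/P)^{2+\eps}$.
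\end{proof}

\subsection{Approximation of the multipliers}
Let $R=\la^{1/c}$ and $V:=MR^{1/4}$. Fix $\rho\in C_c^\infty(\R)$, and let $\chi\in C_c^\infty(\R)$ or $\chi=\ind_{[0,1)}$. Choose $\psi$ so that $\hat\psi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Define on $\Z^3$
\begin{align*}
\sigma_\la^{\rho,\chi}(z)&:=\sum_{\substack{a\in\Z^3\\a_1+a_2+a_3=\la}}\ \prod_{j=1}^3\rho(z_j/R)\chi(|z_j|^c-a_j),\\
\omega_\la(z)&:=\hat\chi(0)^3\,V^{-1}\psi\big((|z|_c^c-\la)/V\big)\prod_{j=1}^3\rho(z_j/R).
\end{align*}

\begin{prop}\label{prop:approx}
There is $\vt>0$ such that $\|\hat\sigma_\la^{\rho,\chi}-\hat\omega_\la\|_\infty\lesssim KR^{-\vt}$. For each $\xi\in\T^3$,
\[
K^{-1}\hat\omega_\la(\xi)\to\ind_{\xi=0}\,\hat\chi(0)^3c^{-1}\int\rho(\theta_1)\rho(\theta_2)\rho(\theta_3)\,d\mu_c(\theta).
\]
\end{prop}

\begin{proof}
For $\xi\in\R$ put $S(t):=\sum_n\rho(n/R)e(t|n|^c+n\xi)$. Split this sum smoothly into pieces $|n|\simeq P$. For $|t|\ge P^{1-c}$ use Lemma \ref{lem:fourth}. For smaller $t$ use the second derivative bound $P(1+|t|P^c)^{-1/2}$. Since $K>R^{3/2}$, we obtain, uniformly in $\xi$ and $Y\ge1/2$,
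\begin{gather*}
\|S\|_{L^3(|t|\le1)}\lessapprox K^{1/3},\qquad
\|S\|_{L^3(1/V\le|t|\le1)}\lessapprox R^{1/2}+K^{1/3}R^{-1/8},\\
\|S\|_{L^3(Y\le|t|\le2Y)}\lessapprox Y^{1/3}R^{1/2}.
\end{gather*}
Let $G(t):=\sum_{n,a\in\Z}\rho(n/R)\chi(|n|^c-a)e(ta+n\xi)$. For smooth $\chi$, Poisson summation gives $G(t)=\sum_l\hat\chi(t+l)S(t+l)$. Apply H\"older's inequality on dyadic blocks of $l\ne0$. This yields
\begin{equation}\label{eq:G}
\|G(t)-\hat\chi(0)\hat\psi(Vt)S(t)\|_{L^3(|t|\le1/2)}\lessapprox R^{1/2}+K^{1/3}R^{-1/8}.
\end{equation}
We have used only that $\hat\chi$ is Lipschitz and that $|\hat\chi(u)|\lesssim(1+|u|)^{-1}(1+|u|/R^3)^{-2}$. So \eqref{eq:G} also holds when $\chi$ is $\ind_{[0,1)}$ mollified at scale $R^{-3}$.

Removing the mollifier changes $G$ by a trigonometric polynomial with $O(\#B)$ bounded coefficients, where $B:=\{0\le n\lesssim R:\operatorname{dist}(n^c,\Z)\le R^{-3}\}$. Its $L^3$ norm is $O((\#B)^{2/3})$. We bound $\#B$ by the classical divided difference argument. Suppose that four points of $B\cap[P,2P]$ lie in an interval of length $Y$. The third divided difference of the integers nearest to $n^c$ has modulus $\simeq P^{c-3}$. It is also a rational number with denominator at most $Y^6$. Thus $Y\gtrsim P^{(3-c)/6}$, and $\#B\lesssim R^{(3+c)/6}\le R^{3/4}$. Hence \eqref{eq:G} holds for $\chi=\ind_{[0,1)}$ too.

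The value of $\hat\sigma^{\rho,\chi}_\la$ at any point is the integral over $|t|\le1/2$ of $e(-\la t)$ times three functions $G$. By \eqref{eq:G}, the bounds for $S$ and H\"older's inequality, we may replace their product by $\hat\chi(0)^3\hat\psi(Vt)$ times the product of the three functions $S$. The error is $O(KR^{-\vt})$, and the new integral is $\hat\omega_\la$.

Finally, $\sum_z\sup_{|y|\le2}|\nabla\omega_\la(z+y)|\lesssim KM/V=o(K)$. Therefore $(1-e(\xi_j))\hat\omega_\la(\xi)=o(K)$ and $\hat\omega_\la(0)=\int\omega_\la+o(K)$. Polar coordinates finish the proof.
\end{proof}

Taking $\chi=\ind_{[0,1)}$ and $\rho=1$ on $[-2,2]$, we obtain Theorem \ref{thm:count}.

\section{Proof of Theorem \ref{thm:max}. Bounds for maximal functions}\label{sec:max}

\subsection{Model surfaces}
The curvature of $\{|z|_c=1\}$ is unbounded near the coordinate planes. We shall rescale it to size one, at the cost of stretching the lattice.

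\begin{defn}
Let $A\ge1$ and let $\eta>0$ be small. For $\vp\in C^2(\R^2)$ write $\g(v):=(v,-\vp(v))$ and $\nn(v):=(\nabla\vp(v),1)$. A triple $(\vp,U,\LL)$ is admissible if:
\begin{itemize}
\item[(i)] $|\vp(0)|+|\nabla\vp(0)|\le A$, and $|\nabla^2\vp-H|\le\eta$ on $\R^2$ for a constant symmetric matrix $H$ with eigenvalues in $[1/A,A]$;
\item[(ii)] $U\subseteq\{|v|\le A\}$, and $\g(v)\cdot\nn(v)\ge1$ on $U$;
\item[(iii)] $\LL=d_1\Z\times d_2\Z\times\Z$ with $d_1,d_2\ge1$.
\end{itemize}
\end{defn}

All estimates are uniform over admissible triples with given $A$. In them, $\lessapprox$ means that the bound with $R^\eps$ holds as soon as $\eta\le\eta(\eps,A)$. For $R\le r\le2R$ and finite $E\subset\LL$ put
\[
\Sigma_r:=\{z:\bar z/r\in U,\ |z_3+r\vp(\bar z/r)|\le A/M\},\qquad I_E(x,r):=\#\{y\in E:x-y\in\Sigma_r\}.
\]
Unless stated otherwise, suprema in $r$ are over $[R,2R]$. Let $q:=\frac{11-4c}{7-3c}$. Then $p_c<q<2$, because $(11-4c)(3-c)-3(7-3c)=2(3-2c)(2-c)$.

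\begin{thm}\label{thm:inc}
For $k\ge1$,
\[
\#\{x\in\LL:\sup_rI_E(x,r)\ge k\}\lessapprox R^3\,\#E\,\big(k^{-q}+(kM)^{-3/2}\big).
\]
\end{thm}

The second estimate involves an intermediate thickness $1/N$, where $1\le N\le M$. Put
\[
L:=(R/N)^{1/2},\qquad\delta:=L/R=1/(LN),
\]
and let $\Theta$ be a maximal $\delta$-separated subset of $U$. Fix $\beta\in C_c^\infty(\R)$, $0\le\beta\le1$, equal to $1$ on a sufficiently large interval $[-C_A,C_A]$. Write $\beta(\bar z):=\beta(z_1)\beta(z_2)$ and
\begin{gather*}
\pi_v(z):=\beta(\bar z/L)\beta(Nz\cdot\nn(v)),\qquad
\pi^0_v(z):=N^{-3/2}\beta(\bar z/L)\beta(N^{-1/2}z\cdot\nn(v)),\\
J_E(x,r):=\sum_{v\in\Theta}\pi_v^0*\ind_E(x-r\g(v)).
\end{gather*}

\begin{prop}\label{prop:thick}
If $N=1$, then $I_E\le J_E$. For any $N$, if $\operatorname{diam}E\le\ell\lesssim R$ and $k\ge1$, then
\[
\#\{x\in\LL:\sup_r(I_E-J_E)(x,r)\ge k\}\lessapprox R^3\,\#E\,\big(k^{-2}+\ell^{2-c}N^2k^{-3}\big).
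\]
\end{prop}

Both results are proved in Section \ref{sec:inc}. We assume them for now.

\subsection{The estimate at a single scale}
For dyadic $R$, for $R^c\le\la<(2R)^c$ and for $f\ge0$ on $\Z^3$, let
\[
\Omega_\la(z):=M^{-3/2}\ind_{|Q(z)-\la|\le C_0M^{3/2}},\qquad
\mathcal E_Rf:=\sup_{R^c\le\la<(2R)^c}(\sigma_\la*f-C_0\Omega_\la*f)_+.
\]
The operator $\mathcal E_R$ is subadditive and positively homogeneous.

\begin{prop}\label{prop:single}
There are $C_0$ and $q_0>p_c$ such that, for finite $E\subset\Z^3$ and $k\ge0$,
\[
\#\{\mathcal E_R\ind_E>k\}\lesssim R^3\,\#E\,\min(1,k^{-q_0}).
\]
\end{prop}

\begin{proof}
Only $O(1)$ cubes of a grid of side $R$ matter at a given point. We may therefore assume that $E$ lies in one of them. Then $\mathcal E_R\ind_E$ is supported on $O(R^3)$ points and is $O(K)$. So we may assume that $k$ is large and $k\lesssim K$.

\smallskip\noindent\textbf{Step 1.}
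Suppose that $k\le M^{1/2}$. We prove the bound $R^3\#E/k^2$, which is trivial unless $\#E\le k^2$. If $h\in\Z^3$, $h_j\neq0$ and $|h|,|z|\lesssim R$, then $|z_j+h_j|^c-|z_j|^c$ is monotone in $z_j$, with derivative of modulus $\gtrsim R^{c-2}$. Hence two distinct points of $E$ lie on a common sphere for $O(R^{4-c})=O(R^3/M)$ centres. Counting pairs gives the bound $k^{-2}(\#E)^2R^3/M\le R^3\#E/k^2$.

\smallskip\noindent\textbf{Step 2.}
We cover the sphere by model surfaces. Let $r=\la^{1/c}$. Reflect and permute the coordinates, and replace vanishing coordinates by $1$. Every point of $\mathbf S_c^3(\la)$ is then moved into
\[
S_r^+:=\{z\in\Z_+^3:z_1,z_2\le z_3,\ ||z|_c^c-r^c|\le5\}.
\]
This uses $O(1)$ fixed isometries of $\Z^3$, each changing $|z|_c^c$ by $O(M)$ for $|z|\lesssim R$. So it suffices to treat $S^+_r$.

Fix a small $\eta_0$. The points $\bar z/r$ are covered by $O_{\eta_0}(\log^2R)$ rectangles $\prod_{j=1}^2[\epsilon_j,(1+\eta_0)\epsilon_j]$. Here the $\epsilon_j\gtrsim1/R$ are powers of $1+\eta_0$, and $\epsilon_1^c+\epsilon_2^c\le3/4$. Given a rectangle, multiply the $j$th coordinate by $d_j:=\epsilon_j^{c/2-1}\ge1$. Then $\Z^3$ becomes $\LL$, and the rectangle becomes a bounded set $U$ of diameter at most $2\eta_0$. The surface becomes the graph of $-\vp$, where
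\[
\vp(v)=-\big(1-h_1(v_1)-h_2(v_2)\big)^{1/c},\qquad h_j(v_j):=(v_j/d_j)^c.
\]
On $U$ we have $h_j'=O(1)$, $h_j''=c(c-1)+O(\eta_0)$ and $\g\cdot\nn=(1-h_1-h_2)^{1/c-1}\ge1$.

Continue $h_j$ outside its interval by its quadratic Taylor polynomials at the endpoints. On a disc of radius $10\eta_0$ about a point of $U$, the Hessian of $\vp$ is then uniformly positive definite and varies by $O(\eta_0)$. Cut off the second order Taylor remainder of $\vp$ at scale $\eta_0$, without changing it on $U$. This gives an admissible triple with $A=A(c)$ and $\eta=O(\eta_0)$. The corresponding part of $S_r^+$ is mapped into $\Sigma_r$.

\smallskip\noindent\textbf{Step 3.}
Take $N=M$, so that $L=R^{1-c/2}\ge M^{1/2}$. We claim that the sum of the $J_E$ over all rectangles is at most $C_0\Omega_\la*\ind_E$, for large $C_0=C_0(\eta_0)$.

In the original coordinates, each term of $J_E$ has a kernel bounded by $M^{-3/2}$. It is centred at a point $z^0$ with $|z^0|_c=r$ and $z^0_j\simeq\epsilon_jR\gtrsim1$ for $j=1,2$. On its support
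\[
|z_j-z_j^0|\lesssim(z_j^0)^{1-c/2}\quad(j=1,2,3),\qquad\Big|\sum_j(z_j^0)^{c-1}(z_j-z^0_j)\Big|\lesssim M^{3/2}.
\]
For $t>0$ and all real $u$ we have $||t+u|^c-t^c-ct^{c-1}u|\lesssim t^{c-2}u^2$. Thus $||z|_c^c-\la|\lesssim M^{3/2}$ on the support. Also $z$ determines $\epsilon_1,\epsilon_2$, and then $v$, up to $O_{\eta_0}(1)$ choices. The claim follows.

\smallskip\noindent\textbf{Step 4.}
Let $M^{1/2}\le k\lesssim K$. Apply Theorem \ref{thm:inc} to each rectangle, and also Proposition \ref{prop:thick} with $N=M$ and $\ell\simeq R$. Given $\eps>0$, for suitable $\eta_0$ and $C_0$ we get
\[
\#\{\mathcal E_R\ind_E>k\}\lesssim R^{3+\eps}\#E\,\big(k^{-q}+\min\{(kM)^{-3/2},R^ck^{-3}\}\big).
\]
With $k=\alpha K$, the two terms of the minimum are $R^{-3}\alpha^{-3/2}$ and $R^{-3}\alpha^{-3}\Delta^{-2}$. Put $\theta:=2p_c/3-1\in(0,1)$. A weighted geometric mean bounds the minimum by $k^{-p_c}\Delta^{-2\theta}$. Since $k$ lies between two positive powers of $R$, it remains to fix $\eps$ small.
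\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
Finitely many radii can be ignored. Let $f\ge0$. The kernel $K^{-1}\Omega_\la$ is dominated by a constant times the average over a shell of radius $\simeq R$ and thickness $\simeq M^{1/2}\ge1$. Extending $f$ to be constant on unit cubes, we see from (A) that $\sup_\la K^{-1}\Omega_\la*f$ is bounded on $\ell^{p_c}$.

Use binary digits to write $f=\sum_{j\in\Z}2^j\ind_{E_j}$, so that $\sum_j2^{jp_c}\#E_j\lesssim\|f\|_{p_c}^{p_c}$. Fix $\alpha>0$, and $\theta<1$ with $\theta q_0>p_c$. Put $u_{j,R}:=\alpha K2^{-j}$. Suppose that $\mathcal E_Rf(x)>\alpha K$. Then either $\mathcal E_R\ind_{E_j}(x)>0$ for some $j$ with $u_{j,R}<1$, or $\mathcal E_R\ind_{E_j}(x)\gtrsim u_{j,R}^\theta$ for some $j$ with $u_{j,R}\ge1$. Since $R^3=(2^ju_{j,R}/\alpha)^{p_c}$, Proposition \ref{prop:single} gives
\[
\sum_R\#\{\mathcal E_Rf>\alpha K\}\lesssim\alpha^{-p_c}\sum_j2^{jp_c}\#E_j\sum_R\min\big(u_{j,R}^{p_c},u_{j,R}^{p_c-\theta q_0}\big)\lesssim\alpha^{-p_c}\|f\|_{p_c}^{p_c}.
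\]
This is the weak type inequality. Interpolation with $\ell^\infty$ covers $p>p_c$. Conversely, $M^c_*\ind_{\{0\}}(x)=1/r_c(Q(x))\simeq|x|^{c-3}$ for large $x$. This function is not in $\ell^{p_c}$, nor in $\ell^{p,\infty}$ for $p<p_c$.

For (ii) use Proposition \ref{prop:approx}, with $\sigma_\la^{\rho,\chi}=\sigma_\la$. The kernels $K^{-1}(\sigma_\la-\omega_\la)$ are bounded in $\ell^1$, and their multipliers are $O(R^{-\vt})$. For $1<p<\infty$ their operator norms on $\ell^p$ are therefore summable over $\mathbb D$. Since $K^{-1}|\omega_\la|\lesssim\mathcal K_\la$, (B) completes the proof. \qed

\section{Proof of Theorem \ref{thm:inc}. Incidence estimates}\label{sec:inc}

\subsection{Lattice points in caps}

\begin{lem}\label{lem:osc}
Suppose that $\vp\in C^2(\R^2)$, $\nabla^2\vp\simeq\mathrm{Id}$ and $|\nabla\vp(0)|\lesssim1$. For a fixed disc $B$, for $\chi\in C_c^1(B)$, and for $\xi\in\R^3$, $\omega\in\R$, $t>0$,
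\[
|\{v\in B:|\omega+\xi\cdot\g(v)|\le t\}|\lesssim\frac t{|\xi|},\qquad
\Big|\int e(\xi\cdot\g(v))\chi(v)\,dv\Big|\lesssim\|\chi\|_{C^1}\frac{\log(2+|\xi|)}{1+|\xi|}.
\]
\end{lem}

\begin{proof}
The case $\xi_3=0$ is immediate. Otherwise $F:=\xi\cdot\g$ has a unique critical point $v_*$, and $|\xi|\lesssim|\xi_3|(1+|v_*|)$. Use polar coordinates about $v_*$, with radius $s$. The rays meeting $B$ fill an angle $O(1/(1+|v_*|))$. On each ray $\partial_sF$ is monotone and $|\partial_sF|\gtrsim|\xi_3|s$. Hence $s\,ds\lesssim|dF|/|\xi_3|$, which gives the first bound. For the second, discard $s\le1/(1+|\xi|)$. By the first derivative test, each of the remaining $O(\log(2+|\xi|))$ dyadic ranges of $s$ contributes $O(1/|\xi_3|)$ on a ray.
\end{proof}

For $v\in\Theta$ define
\begin{gather*}
\mathcal C(v,r):=\{z:|\bar z-rv|\le4L,\ |z_3+r\vp(\bar z/r)|\le A/M\},\\
\mathfrak m(v):=\sup_{x\in\R^3,\,r}\#\big(\LL\cap(x+\mathcal C(v,r))\big).
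\end{gather*}
These caps cover $\Sigma_r$, and their volume is $\simeq b:=L^2/M$. Caps in nearly rational directions may hold many more than $b$ lattice points, but there are few such directions.

\begin{lem}\label{lem:caps}
If $t\ge b\log^3R$, then $\#\{v\in\Theta:\mathfrak m(v)\ge t\}\lessapprox\delta^{-2}b^2t^{-3}$.
\end{lem}

\begin{proof}
Let $w:=M/N$. Then $1\le w\le b$, because $M^2\le R$. Apply the map $z\mapsto(\bar z/L,Nz\cdot\nn(v))$. Up to translation, the cap is sent into the $O(1/w)$-neighbourhood of a bounded piece of a graph as in Lemma \ref{lem:osc}. The lattice becomes a lattice $\LL'$ of covolume $1/W$, where $W:=wb/(d_1d_2)$. Its dual consists of the vectors $(L(\bar m-m_3\nabla\vp(v)),m_3/N)$ with $m\in\LL^*$. Let $s_i$ and $s_i^*$ be the successive minima of $\LL'$ and of its dual. By the theorems of Minkowski and Mahler, $s_1^*s_2^*s_3^*\simeq W$ and $s_1s_3^*\simeq1$.

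We follow Hlawka's method. Majorize the neighbourhood by $C/w$ times a smoothly truncated graph measure, convolved with a nonnegative approximate identity with Fourier support in $|\xi|\le w$. Poisson summation and Lemma \ref{lem:osc} give
\[
\mathfrak m(v)\lesssim\log R\cdot\frac Ww\sum_{m\in(\LL')^*,\ |m|\le w}\frac1{1+|m|}.
\]
There are $O(Y/s_1^*+Y^2/(s_1^*s_2^*)+Y^3/W)$ nonzero dual vectors of length at most $Y$. Hence
\[
\mathfrak m(v)\lesssim\log^2R\,\Big(b+\frac1{s_1}+\frac b{d_1d_2s_1^*}\Big).
\]
If $\mathfrak m(v)\ge t$, then one of the last two terms is at least $t'\simeq t/\log^2R$, and $t'\ge2b$. Note that the points $\nabla\vp(v)$, $v\in\Theta$, are bounded and $\gtrsim\delta$-separated.

In the first case there is $h\in\LL$ with $0<|h|\simeq|\bar h|\le L/t'$ and $|h\cdot\nn(v)|\le1/(Nt')$. This confines $\nabla\vp(v)$ to a strip of width $\simeq1/(Nt'|h|)\gtrsim\delta$. The number of such $v$ is
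\[
\lesssim\delta^{-2}\sum_h(Nt'|h|)^{-1}\lesssim\delta^{-2}wb/t'^3\le\delta^{-2}b^2/t'^3.
\]
In the second case put $y:=b/t'\le1/2$. The lattice $d_1d_2\LL^*$ is $1$-separated, and it contains an $m$ with $0<|m|\simeq|m_3|\le yN$ and $|\bar m-m_3\nabla\vp(v)|\le y/L$. This confines $\nabla\vp(v)$ to a disc of radius $y/(L|m_3|)\ge\delta$. The number of such $v$ is
\[
\lesssim\delta^{-2}\sum_m\frac{y^2}{L^2|m|^2}\lesssim\delta^{-2}\frac{y^3N}{L^2}\le\delta^{-2}b^2/t'^3.\qedhere
\]
\end{proof}

\subsection{Plates tangent to spheres with lattice centres}
For each $v\in\Theta$, tile $\R^3$ by translates of $\{|\bar z|_\infty\le L/2,\ |z\cdot\nn(v)|\le1/(2N)\}$. We call the tiles $v$-plates.

\begin{lem}\label{lem:plates}
Let $\PP$ be a finite family of plates whose directions $v$ lie in a set of diameter at most $\alpha\lesssim1$. Let $\mu>0$. Consider the $x\in\LL$ for which there are an $r\in[R,2R]$ and at least $\mu$ directions $v$ with $x-r\g(v)$ in a $v$-plate of $\PP$. Their number is
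\[
\lessapprox RL^2\,\#\PP\,\big(\mu^{-2}+(\alpha N)^3\mu^{-3}\big).
\]
\end{lem}

\begin{proof}
\textbf{Step 1.}
Discard the directions without plates. Choose $W\simeq(1+|\cdot|)^{-5}$ on $\R^4$ with Fourier support in the unit ball. Let $g_v(x,r)$ be the sum, over the centres $y$ of the $v$-plates in $\PP$, of
\[
W(\bar z/L,\,Nz\cdot\nn(v),\,r/R),\qquad z=x-r\g(v)-y.
\]
Then $g_v\lesssim1$ and $\sum_v\int g_v\lesssim\mathfrak V/N$, where $\mathfrak V:=RL^2\#\PP$. In this proof suprema in $r$ are over $\R$. Put $g:=\sum_vg_v$ and $g^*(x):=\sup_rg(x,r)$. We must count the $x$ with $g^*(x)\gtrsim\mu$.

For a frequency $(\xi,\omega)$ write $F(w):=\omega+\xi\cdot\g(w)$. On the support of $\hat g_v$,
\begin{equation}\label{eq:supp}
|\xi_3|\le N,\qquad|\nabla F(v)|=|\bar\xi-\xi_3\nabla\vp(v)|\le1/L,\qquad|F(v)|\le1/R.
\end{equation}
In particular $\xi=\xi_3\nn(v)+O(1)$ and $\omega=-\xi_3\,\g(v)\cdot\nn(v)+O(1)$.

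Make a Littlewood--Paley decomposition in $r$, writing $g=\sum_\Lambda u^\Lambda$. Here $\Lambda$ is dyadic, $1/R\le\Lambda\lesssim N$, and $u^\Lambda$ has frequencies $|\omega|\simeq\Lambda$; the first piece has $|\omega|\lesssim1/R$. Fix $\Lambda$, and write $u=u^\Lambda=\sum_vu_v$.

Let $\mathbf b:=\nn/(\g\cdot\nn)$, evaluated at one of our directions. All frequencies of $u$ satisfy $|\xi+\omega\mathbf b|\lesssim1+\alpha\Lambda$. Hence $|u|^2$ and $|u|^4$ are dominated by their averages against rapidly decreasing weights adapted to
\[
\mathcal B:=\{(x,r):|x|\le(1+\alpha\Lambda)^{-1},\ |r-\mathbf b\cdot x|\le1/\Lambda\}.
\]
Call a function $S>0$ \emph{slow} on a symmetric convex body if $S(X+Y)\lesssim(1+|Y|)^7S(X)$, where $|Y|$ is the norm defined by that body. As $\LL$ is $1$-separated, for every $S$ slow on $\mathcal B$ we have
\begin{equation}\label{eq:sample}
\sum_{x\in\LL}\sup_r\frac{|u|^j}S(x,r)\lesssim\Lambda(1+\alpha\Lambda)^3\int_{\R^4}\frac{|u|^j}S,\qquad j=2,4.
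\end{equation}
Fix a large integer $D=D(\eps,A)$, assume $\eta\le D^{-2}$, and let $C_1$ be large in terms of $D$.

\smallskip\noindent\textbf{Step 2.}
Suppose that $\alpha\Lambda\le C_1$. We use the orthogonality behind velocity averaging \cite{GLPS}. If \eqref{eq:supp} holds, then $|F|\lesssim1/R$ on the $\delta$-disc about $v$. Also $|\xi|\gtrsim\Lambda$, unless $\Lambda\simeq1/R$. By Lemma \ref{lem:osc}, or by the trivial bound $\#\Theta\lesssim RN$, the supports of the $\hat u_v$ overlap $O(N/\Lambda)$ times. Plancherel's theorem and \eqref{eq:sample} give
\begin{equation}\label{eq:low}
\sum_{x\in\LL}\sup_r|u|^2\lesssim N\sum_v\|g_v\|_2^2\lesssim\mathfrak V.
\end{equation}

\smallskip\noindent\textbf{Step 3.}
Suppose that $\alpha\Lambda>C_1$. Then $\Lambda\ge D^2$ and $|\xi_3|\simeq\Lambda$. Let $S_v$ be the convolution of $g_v$ in $r$ with $\Lambda D^{-2}(1+\Lambda D^{-2}|r|)^{-2}$, and put $S:=\sum_vS_v$. We have $|u_v|\lesssim_DS_v\lesssim1$ and $S(x,r)\lesssim g^*(x)$. Moreover $S_v$ is slow on
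\[
\mathcal B_v:=\{(z+r\g(v),r):|\bar z|\le L,\ |z\cdot\nn(v)|\le D^2/\Lambda,\ |r|\le R\},
\]
with a constant independent of $D$. Indeed, since $\g\cdot\nn\ge1$, a change of $O(D^2/\Lambda)$ in the last coordinate makes $z\cdot\nn(v)$ vanish. The convolution kernel absorbs that change, and $W$ absorbs the rest.

For a square $\tau\subset\R^2$ containing some of our directions, put $u_\tau:=\sum_{v\in\tau}u_v$ and $S_\tau:=\sum_{v\in\tau}S_v$. Let $\tau$ have centre $v_0$ and side $s$, with $D^2/(L\Lambda)\le s\lesssim1$. Divide it into $D^2$ equal squares $\tau'$, omitting those without directions. We claim that
\begin{equation}\label{eq:step}
\int\frac{|u_\tau|^4}{S_\tau}\le C_\eps D^\eps\sum_{\tau'}\int\frac{|u_{\tau'}|^4}{S_{\tau'}},
\end{equation}
with $C_\eps$ independent of $D$. Use the linear frequency coordinates
\[
\Xi:=\Big(\frac{H^{-1/2}\nabla F(v_0)}{\Lambda s},\ \frac{\xi_3}\Lambda,\ \frac{F(v_0)}{\Lambda s^2}\Big).
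\]
Let $v\in\tau$ and $a:=H^{1/2}(v-v_0)/s$. Expand $F$ about $v$, using \eqref{eq:supp} and $\nabla^2F=-\xi_3(H+O(\eta))$. Since $1/L\le\Lambda sD^{-2}$ and $1/R\lesssim\Lambda s^2D^{-2}$, on the support of $\hat u_v$ we find
\[
\Xi=\Xi_3\,(a,1,-|a|^2/2)+O(D^{-2}).
\]
The body dual to $\{|\Xi|\le D^{-2}\}$ is comparable to
\[
D^2\{(z+r\g(v_0),r):|\bar z|\le(\Lambda s)^{-1},\ |z\cdot\nn(v_0)|\le\Lambda^{-1},\ |r|\le(\Lambda s^2)^{-1}\}.
\]
By Taylor's formula, replacing $v_0$ by $v\in\tau$ changes this body only by a constant factor. So it is contained in $C\mathcal B_v$, and every $S_{\tau'}$ is slow on it.

Cover $\R^4$ by boundedly overlapping translates $\mathcal T$ of this body, with centres $X_{\mathcal T}$. Let $\phi_{\mathcal T}$ be a Schwartz function adapted to $\mathcal T$, at least $1$ on $\mathcal T$, with Fourier support in $|\Xi|\le D^{-2}$. By (D) and Cauchy--Schwarz,
\[
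\int_{\mathcal T}|u_\tau|^4\lesssim_\eps D^\eps\Big(\sum_{\tau'}\|\phi_{\mathcal T}u_{\tau'}\|_4^2\Big)^2
\le D^\eps S_\tau(X_{\mathcal T})\sum_{\tau'}\frac{\|\phi_{\mathcal T}u_{\tau'}\|_4^4}{S_{\tau'}(X_{\mathcal T})}.
\]
Divide by $S_\tau(X_{\mathcal T})$, use slowness, and sum over $\mathcal T$. This proves \eqref{eq:step}.

Iterate \eqref{eq:step} from a square of side $\simeq1$ until the side is less than $D^2/(L\Lambda)$. For large $D$ the total loss is $O(R^{2\eps})$. Each final square contains $O_D((N/\Lambda)^2)$ directions, so
\[
\int\frac{|u|^4}S\lessapprox\sum_\tau\int S_\tau^3\lesssim\Big(\frac N\Lambda\Big)^4\frac{\mathfrak V}N.
\]
For $(x,r)\in\mathcal B$ we have $|x|+|r|\lesssim1$ and $(x-r\g(v))\cdot\nn(v)=O(1/\Lambda)$. Thus $\mathcal B\subset C\mathcal B_v$, and \eqref{eq:sample} gives
\begin{equation}\label{eq:high}
\sum_{x\in\LL}\frac{\sup_r|u(x,r)|^4}{g^*(x)}\lessapprox(\alpha N)^3\mathfrak V.
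\end{equation}
For each $x$ there is a $\Lambda$ with $\sup_r|u^\Lambda(x,r)|\gtrsim g^*(x)/\log R$. The lemma now follows from \eqref{eq:low} and \eqref{eq:high}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:thick}}
Let $I_v(x,r):=\#\{y\in E:x-y\in\mathcal C(v,r)\}$. Then $I_E\le\sum_vI_v$ and $I_v\le\pi_v*\ind_E(x-r\g(v))$. If $N=1$, then $\pi_v=\pi_v^0$ and we are done. In general $I_E-J_E\le\sum_ve_v$, where
\[
e_v(x,r):=\min\big(I_v(x,r),\ |h_v*\ind_E(x-r\g(v))|\big),\qquad h_v:=\pi_v-\pi_v^0.
\]

We first show that
\begin{equation}\label{eq:energy}
\sum_{v\in\Theta}\ \sum_{v\text{-plates }P}\ \sup_P|h_v*\ind_E|^2\lesssim\delta^{-2}\#E.
\end{equation}
We have
\[
\hat h_v(\xi)=\frac{L^2}N\hat\beta\big(L(\bar\xi-\xi_3\nabla\vp(v))\big)\big(\hat\beta(\xi_3/N)-\hat\beta(N^{1/2}\xi_3)\big).
\]
The last factor is $O(\min(1,N^{1/2}|\xi_3|)(1+|\xi_3|/N)^{-20})$. The points $L\xi_3\nabla\vp(v)$ are $\gtrsim|\xi_3|/N$-separated. Therefore
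\[
\sum_v|\hat h_v(\xi)|^2\lesssim L^4\min(N,\xi_3^{-2})\Big(1+\frac{|\xi_3|}N\Big)^{-4}\Big(1+\frac{|\bar\xi|}{1+|\xi_3|}\Big)^{-4}.
\]
The suprema of the right side over the unit cubes sum to $O(L^4N)$. Since $E$ is $1$-separated, the integral of $|\hat\ind_E|^2$ over any unit cube is $O(\#E)$. So $\sum_v\|h_v*\ind_E\|_2^2\lesssim L^4N\#E$. The same holds for derivatives of order at most two in the coordinates $(\bar z/L,Nz\cdot\nn(v))$. Sobolev's inequality on each plate, whose volume is $L^2/N$, gives \eqref{eq:energy}.

For dyadic $t$, let $\PP_t$ consist of the $v$-plates containing $x-r\g(v)$ for some $(x,r)$ with $e_v(x,r)\ge t$. By \eqref{eq:energy}, $\#\PP_t\lesssim\delta^{-2}t^{-2}\#E$. Also, a fixed dilate of each such plate contains at least $t$ points of $E$. So each direction has $O(\#E/t)$ such plates, and only directions with $\mathfrak m(v)\ge t$ occur. Together with Lemma \ref{lem:caps}, this gives
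\begin{equation}\label{eq:Pt}
\#\PP_t\lessapprox\delta^{-2}t^{-2}\min(1,b/t)\,\#E.
\end{equation}

Suppose that $\sum_ve_v(x,r)\ge k$. Then for some dyadic $t$ with $R^{-2}\le t\lesssim R^3$, at least $\mu$ directions have $e_v(x,r)\ge t$, where $\mu:=\max(1,k/(Ct\log R))$. The directions with $I_v(x,r)\ne0$ form a set of diameter $O(\alpha)$, where $\alpha:=(\ell+L)/R$. Split $\PP_t$ by direction into squares of side $\alpha$, and apply Lemma \ref{lem:plates} to each part. Since $LN\le R$ and $\mu\ge1$, the number of $x$ is
\[
\lessapprox RL^2\#\PP_t\big(\mu^{-2}+(\ell N/R)^3\mu^{-3}\big)\lessapprox R^3\#E\,\big(k^{-2}+(\ell N/R)^3bk^{-3}\big),
\]
by \eqref{eq:Pt}. Finally $(\ell N/R)^3b=(\ell/R)^3R^{2-c}N^2\lesssim\ell^{2-c}N^2$. \qed

\subsection{A bilinear estimate}

\begin{lem}\label{lem:bil}
Let $E_1,E_2\subset\LL$ have at most $n$ points each, and let $\operatorname{dist}(E_1,E_2)\ge\ell$. For $N^{1/2}\le s\le R$ and $k>0$,
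\[
\#\{x\in\LL:\sup_r\min_{i=1,2}J_{E_i}(x,r)\ge k\}\lessapprox\frac{R^3n}{(kN)^2}\Big(s+\frac n{s\ell}\Big).
\]
\end{lem}

\begin{proof}
Define $\varsigma_r$ by $\int F\,d\varsigma_r=R^2\int F(r\g(v))\beta(v)\,dv$. Let $\phi\ge0$ be a bump function on $\R^3$, equal to $1$ on a large ball, and put $\phi_t:=t^{-3}\phi(\cdot/t)$. The functions $\pi_v^0(\cdot-r\g(v))$ have boundedly overlapping supports within $O(N^{1/2})$ of $r\g(U)$. Hence
\[
J_E\lesssim N^{-1}\varsigma_r*\phi_{N^{1/2}}*\ind_E.
\]
We may assume that $s/N^{1/2}$ is a power of two.

For $1\le t\le s$ let $u:=\varsigma_r*(\phi_t-\phi_{2t})*\ind_{E_i}$. By Lemma \ref{lem:osc}, $|\xi||\hat\varsigma_r(\xi)|+|\partial_r\hat\varsigma_r(\xi)|\lesssim R\log(2+R|\xi|)$. Plancherel's theorem gives $\|u(\cdot,r)\|_2^2\lessapprox R^2t^2n$ and $\|\partial_ru(\cdot,r)\|_2^2\lessapprox R^2n$. The same bounds hold for $x$-derivatives of order at most two. Now use $\sup_r|u|^2\le R^{-1}\int|u|^2dr+2\int|u\,\partial_ru|\,dr$, and Sobolev's inequality on unit balls. We get $\sum_{x\in\LL}\sup_r|u|^2\lessapprox R^3tn$. By telescoping, all but $\lessapprox R^3sn/(kN)^2$ of the points being counted satisfy
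\[
\sup_r\ (\varsigma_r*\phi_s*\ind_{E_1})(x)\,(\varsigma_r*\phi_s*\ind_{E_2})(x)\gtrsim(kN)^2.
\]

We have $\varsigma_r*\phi_s\lesssim s^{-1}\ind_{Z_r}$, where $Z_r:=\{|\bar z|\le CR,\ |z_3+r\vp(\bar z/r)|\le Cs\}$. Fix $y_i\in E_i$. It suffices to show that only $O(R^3s/\ell)$ points $x\in\LL$ have $x-y_1,x-y_2\in Z_r$ for some $r$. This is trivial unless $\ell/s$ is large.

With a larger $C$, the condition persists when $x$ moves by $1$ and $r$ moves by $s$. So the number of points is $\lesssim s^{-1}\int_R^{2R}|Z_r\cap(Z_r-h)|\,dr$, where $h=y_1-y_2$. A nonempty intersection forces $|\bar h|\gtrsim\ell$. The derivative of $r\vp((\bar z+\bar h)/r)-r\vp(\bar z/r)$ in the direction of $\bar h$ is then $\gtrsim\ell/R$. Thus the intersection has measure $O(R^2s^2/\ell)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inc}}
Put $Z:=\min(k^q,(kM)^{3/2})\le k^2$. We need the bound $\lessapprox R^3\#E/Z$. We may assume that $E$ lies in a cube of side $R$. Then only $O(R^3)$ centres matter, so we may also assume that $\#E\le Z$ and $k\ge R^{2\eps}$.

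Suppose that $I_E(x,r)\ge k$, and consider the points counted by $I_E(x,r)$. Divide the cube into $D^3$ equal cubes, where $D=D(\eps)$ is large. Either one of them contains a proportion $1/16$ of these points, or two non-adjacent ones each contain a proportion $1/(2D^3)$. In the first case pass to that cube and repeat. If $D^\eps\ge16$, we always retain $\gtrsim kR^{-\eps}$ points. So the second case must occur in some grid cube $\mathcal Q$ of side $\ell\ge1$. We obtain parts $E_1,E_2$ of $E$, lying in non-adjacent children of $\mathcal Q$, with $I_{E_i}(x,r)\gtrsim kR^{-\eps}$.

There are $O(\log R)$ values of $\ell$. It therefore suffices to bound the number of $x$ associated with a given $\mathcal Q$ and a given pair of children by $R^{3+O(\eps)}n/Z$, where $n:=\#(E\cap\mathcal Q)\lesssim\min(Z,\ell^3)$. Choose
\[
s:=\max\Big(1,\Big(\frac{\min(Z,\ell^3)}\ell\Big)^{1/2}\Big),\qquad N:=\max\Big(1,\frac{(sZ)^{1/2}}k\Big).
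\]
Then $s\le\min(\ell,Z^{1/3})$, and consequently $N\le\min(s^{1/2},M)$. Also $n/(s\ell)\lesssim s$. By Lemma \ref{lem:bil}, the $x$ for which $J_{E_i}\ge I_{E_i}/2$ for both $i$ number at most $R^{3+O(\eps)}ns/(kN)^2\le R^{3+O(\eps)}n/Z$.

If $N=1$, there are no other $x$. If $N>1$, then $s>k^2/Z\ge1$, and hence $\ell\le Z/s^2$. Since $c<3/2$ and $Z^{7-3c}\le k^{11-4c}$,
\[
\ell^{2-c}N^2\le Z^{3-c}s^{2c-3}k^{-2}\le Z^{6-3c}k^{4c-8}\le k^3/Z.
\]
Proposition \ref{prop:thick} thus bounds the number of the remaining $x$ by $R^{3+O(\eps)}n/Z$. \qed

\section{Proof of Theorem \ref{thm:erg}. Ergodic theorems}\label{sec:erg}

\subsection{Fourier coefficients on plates}
In this section $N=M$. Thus $L^2/M=\Delta$ and $\delta^{-2}=RM=K/\Delta$. Let $\phi_D$ be the uniform probability measure on $[-D,D]^3\cap\Z^3$. For $a\in\R^2$ put $\varpi_a(z):=\beta(\bar z/L)\beta(M(z_3+a\cdot\bar z))$. For $f$ on $\Z^3$ and $y\in\R^3$ define
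\begin{gather*}
\Pi_{a,\xi}f(y):=\Delta^{-1}\sum_{z\in\Z^3}f(z)\varpi_a(y-z)e(\xi\cdot(y-z)),\qquad
\mathcal V_af:=\sup_\xi|\Pi_{a,\xi}f|,\\
\mathcal W_Df:=\sup_\xi|(e(\xi\,\cdot)\phi_D)*f|.
\end{gather*}
The next lemma says that, on most plates, the Fourier coefficients of $f$ are controlled by those on cubes.

\begin{lem}\label{lem:U}
There are $\vt>0$ and $D=D(R)\to\infty$ with the following property. Let $|f|\le1$, let $B$ be a cube of side $L$, and let $\mathcal A\subset\R^2$ be a fixed disc. Then
\begin{equation}\label{eq:U}
\mathcal V_af(y)\le\Delta^{-1}\varpi_a*\mathcal W_Df(y)+R^{-\vt}
\end{equation}
for all $(y,a)\in B\times\mathcal A$ outside a set of measure $O(R^{-\vt}L^3)$.
\end{lem}

\begin{proof}
Only values of $f$ within $O(L)$ of $B$ matter. So we may assume that $f$ has an integer period $\simeq L$ in each variable. In this proof norms, Fourier coefficients and the mean $\mathbb E_y$ are normalized over a period. Put $J:=\Delta^{1/20}$ and $D:=L/J^5\ge L^{1/2}$. Let $\mathcal Z:=\{\zeta:|\hat f(\zeta)|\ge1/J\}$, and write $f=f^\sharp+g$, where $f^\sharp$ is the part with spectrum $\mathcal Z$. Then
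\[
\#\mathcal Z\le J^2,\qquad\sum_{\zeta\in\mathcal Z}|\hat f(\zeta)|\le J,\qquad\|g\|_2\le1,\qquad|\hat g|\le1/J.
\]
By Poisson summation, $\Pi_{a,\xi}$ sends $e(\zeta\,\cdot)$ to $\sum_{\theta\in\zeta+\Z^3}\Delta^{-1}\hat\varpi_a(\theta-\xi)e(\theta\cdot y)$. The function $\Delta^{-1}\hat\varpi_a$ is bounded. Up to errors $O(R^{-100})$, which we omit, it can be restricted to the tube
\[
\mathfrak t_a:=\{\theta:|\bar\theta-\theta_3a|\le R^\eps/L,\ |\theta_3|\le R^\eps M\}.
\]
For fixed $\theta$, the $a\in\mathcal A$ with $\theta\in2\mathfrak t_a$ lie in a disc of radius $\lessapprox(1+L|\theta|)^{-1}$. There are none unless $|\theta|\lessapprox M$.

\smallskip\noindent\textbf{Step 1.}
We show that
\begin{equation}\label{eq:unif}
\int_{\mathcal A}\mathbb E_y(\mathcal V_ag)^2\,da\lessapprox J^{-1/3}.
\end{equation}
Put $g_h:=g\,\overline{g(\cdot+h)}$ and $\varpi_{a,h}:=\varpi_a\,\varpi_a(\cdot-h)$. Expanding the square gives
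\[
(\mathcal V_ag)^2\le\Delta^{-1}\sum_{h\in\Z^3}|\Delta^{-1}\varpi_{a,h}*g_h|.
\]
The term $h=0$ has mean $O(1/\Delta)$. Any other term vanishes unless $|h|\simeq|\bar h|\lesssim L$ and $a$ lies in the strip $\mathcal A_h:=\{a\in\mathcal A:|h_3+a\cdot\bar h|\le C/M\}$, of width $O(1/(M|h|))$. The Fourier transform of $\varpi_{a,h}$ satisfies the same bounds as that of $\varpi_a$. So
\[
\mathbb E_y|\Delta^{-1}\varpi_{a,h}*g_h|^2\lesssim\sum_\zeta|\hat g_h(\zeta)|^2\,\#\big((\zeta+\Z^3)\cap\mathfrak t_a\big).
\]
If $a\in\mathcal A_h$ and $\theta\in\mathfrak t_a$, then $|\theta\cdot h|\lesssim R^\eps$. Among all the $\theta\in\zeta+\Z^3$ that occur, single out a shortest one, and subtract it from the others. This gives
\[
\int_{\mathcal A_h}\#\big((\zeta+\Z^3)\cap\mathfrak t_a\big)\,da\lessapprox\frac1{M|h|}\Big(\frac1{1+L\|\zeta\|}+w(h)\Big),
\]
where $w(h)$ is the sum of $1/(L|m|)$ over $m\in\Z^3$ with $0<|m|\lesssim R^\eps M$ and $|m\cdot h|\lesssim R^\eps$. Let $X_h:=\sum_\zeta|\hat g_h(\zeta)|^2/(1+L\|\zeta\|)$. By Cauchy--Schwarz in $y$ and $a$, the left side of \eqref{eq:unif} is
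\[
\lessapprox\frac1\Delta+\sum_{0<|h|\lesssim L}\frac{X_h^{1/2}+w(h)^{1/2}\|g_h\|_2}{L^2|h|}.
\]

The mean of $|\hat g_h(\zeta)|^2$ over $h$ in a period is $\sum_{\zeta'}|\hat g(\zeta')\hat g(\zeta'+\zeta)|^2$. These means are at most $J^{-2}$, and their sum over $\zeta$ is at most $1$. Hence $\sum_h\|g_h\|_2^2\lesssim L^3$. Splitting at $L\|\zeta\|=J^{2/3}$, we also get $\sum_hX_h\lesssim L^3J^{-2/3}$.

By the divisor bound, an equation $m\cdot h=j$ has $\lessapprox Y_1^2Y_2^2$ solutions with $0<|m|\le Y_1$ and $0<|h|\le Y_2$. (Those with all $m_ih_i=0$ number $O(Y_1^2Y_2+Y_1Y_2^2)$.) Thus $\sum_hw(h)|h|^{-2}\lessapprox M/L$. By Cauchy--Schwarz the last display is $\lessapprox J^{-1/3}+\Delta^{-1/2}$, which proves \eqref{eq:unif}.

\smallskip\noindent\textbf{Step 2.}
Discard the $a$ for which there are $\zeta,\zeta'\in\mathcal Z$ with $\|\zeta-\zeta'\|\ge J^3/L$ and $\zeta-\zeta'\in2\mathfrak t_a+\Z^3$. They have measure $\lessapprox J^4(J^{-6}+M/L^2)\lesssim J^{-2}$.

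For any other $a$ and any $\xi$, all $\zeta\in\mathcal Z\cap(\xi+\mathfrak t_a+\Z^3)$ lie within $J^3/L$ of a single $\zeta_0$. Let $\phi:=e(\zeta_0\,\cdot)\phi_D$. Then $|1-\hat\phi(\zeta)|\lesssim J^{-2}$ at these frequencies. Apply $\Pi_{a,\xi}$ to
\[
f=\phi*f+(f^\sharp-\phi*f^\sharp)+g-\phi*g,
\]
and take the supremum in $\xi$. We obtain
\[
\mathcal V_af\le\Delta^{-1}\varpi_a*\mathcal W_Df+CJ^{-1}(1+\mathcal V_a1)+\mathcal V_ag+\phi_D*\mathcal V_ag.
\]
Since $\mathbb E_y\mathcal V_a1\lesssim1$, the lemma follows from \eqref{eq:unif} and Markov's inequality.
\end{proof}

\begin{prop}\label{prop:WW}
Let $\kappa>0$, let $R$ be large in terms of $\kappa$, and let $|f|\le1$ on $\Z^3$. At all but $O_\kappa(R^{3-\vt/5})$ lattice points of any cube of side $R$,
\[
\sup_{R^c\le\la<(2R)^c}|M^c_\la f|\le2\kappa+C_\kappa M^c_*(\mathcal W_{D(R)}f).
\]
\end{prop}

\begin{proof}
Constants may depend on $\kappa$. By Proposition \ref{prop:approx} at $\xi=0$, we can choose smooth functions $0\le\chi\le\ind_{[0,1)}$ and $0\le\rho\le1$, with $\rho$ even and vanishing near $0$, such that $\|\sigma_\la-\sigma_\la^{\rho,\chi}\|_1\le\kappa r_c(\la)$ for large $\la$. So it suffices to estimate $K^{-1}\sigma_\la^{\rho,\chi}*f$. By reflection we restrict this kernel to the positive octant.

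Let $r=\la^{1/c}$. The kernel stays away from the coordinate planes. A smooth partition of unity in $\bar z/r$ therefore splits it into $O(1)$ pieces, each carried by $\Sigma_r$ for an admissible triple with $\LL=\Z^3$ and $A=A(\kappa)$. Split one piece further, at scale $\delta$, into kernels $\sigma_{\la,v}$ supported in the caps $\mathcal C(v,r)$.

We claim that $\sigma_{\la,v}$ is the Fourier transform of a measure of mass $O(1)$. Indeed,
\[
\sum_{a_1+a_2+a_3=\la}\ \prod_j\chi(t_j-a_j)=\Psi(t_1,t_2,t_1+t_2+t_3-\la)
\]
for a fixed $\Psi\in C_c^\infty(\T^2\times\R)$. Expand $\Psi$ in a Fourier series on $\T^2$, and put $t_j=z_j^c$. Use the coordinates $(\bar z/L,Mz\cdot\nn(v))$, centred at $r\g(v)$. Since $R^{c-2}L^2=1$, the function $|z|_c^c-\la$ has bounded derivatives on the cap. So does each $z_j^c$ after its linear part is removed. Hence $\sigma_{\la,v}$ is a series of characters times bump functions with summable $C^4$ norms, and the claim follows.

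Let $P$ be the $v$-plate containing $x-r\g(v)$. If $y\in P$ and $|a-\nabla\vp(v)|\le\delta$, then $\varpi_a(y-x+z)=1$ for $z\in\mathcal C(v,r)$. By the claim,
\begin{equation}\label{eq:capV}
|\sigma_{\la,v}*f(x)|\lesssim\Delta\,\mathcal V_af(y).
\end{equation}
Call $P$ bad if \eqref{eq:U} fails for all these pairs $(y,a)$. For every other plate choose a pair satisfying \eqref{eq:U}, and use it in \eqref{eq:capV}. As $v$ varies, the functions $z\mapsto\varpi_a(y-x+z)$ have boundedly overlapping supports in $\{|Q(z)-\la|\lesssim1\}$. So the plates that are not bad contribute $O(KM^c_*(\mathcal W_Df)(x)+KR^{-\vt})$.

By Lemma \ref{lem:U}, there are $O(R^{3-\vt}/(\Delta\delta^2))$ bad plates within $O(R)$ of the cube. Apply Lemma \ref{lem:plates} with $\mu=\delta^{-2}R^{-\vt/4}$, noting that $RL^2/\Delta=\delta^{-2}\ge M^3$. Outside a set of $O(R^{3-\vt/5})$ centres, every sphere has fewer than $\mu$ bad plates. By Lemma \ref{lem:caps}, with $b=\Delta$, the corresponding caps contain $\lessapprox\mu\Delta+\delta^{-2}=K(R^{-\vt/4}+\Delta^{-1})$ lattice points in total. This is $o(K)$.
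\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}
\noindent\textbf{Step 1.}
The maximal inequalities follow from Theorem \ref{thm:max} by Calder\'on's transference principle. Convergence in $L^2$ follows from Theorem \ref{thm:count} and the spectral theorem. Interpolation and density then give (i). By the maximal inequalities, all the assertions about almost everywhere convergence reduce to the case $f=\ind_F$ with $\nu(F)<\infty$. Below we let $\phi_D$, $\mathcal W_D$ and $\mathcal E_R$ act along orbits.

\smallskip\noindent\textbf{Step 2.}
Suppose that $X$ is an ergodic probability system. We prove convergence on a dense subspace of $L^2$. For eigenfunctions it follows from Theorem \ref{thm:count}. The projection onto their closed span is a conditional expectation, so it preserves boundedness. It remains to treat $|f|\le1$ orthogonal to all eigenfunctions.

By van der Corput's inequality and the pointwise ergodic theorem for cubes, almost everywhere
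\[
\limsup_{D\to\infty}(\mathcal W_Df)^2\lesssim Y^{-3}\sum_{|h|_\infty\le Y}|\langle f\circ T^h,f\rangle|\qquad\text{for all }Y\in\Z_+.
\]
The right side tends to $0$ by Wiener's lemma. Hence $G_{D_0}:=\sup_{D\ge D_0}\mathcal W_Df\to0$ in $L^2$. By averaging over orbits, the inequality of Proposition \ref{prop:WW} holds on $X$ outside a set of measure $O_\kappa(R^{-\vt/5})$. By Borel--Cantelli over dyadic $R$,
\[
\limsup_\la|A^c_\la f|\le2\kappa+C_\kappa A^c_*G_{D_0}\qquad\text{almost everywhere}.
\]
Since $p_c<2$, we have $\|A^c_*G_{D_0}\|_2\to0$. Letting $D_0\to\infty$ and then $\kappa\to0$, we conclude that $A^c_\la f\to0$ almost everywhere.

\smallskip\noindent\textbf{Step 3.}
Let $X$ be arbitrary and $f=\ind_F$. Let $f^*\ge0$ be the $L^2$ limit of $\phi_Df$. Each invariant set $\{f^*>1/j\}$ has finite measure. On it, the map $x\mapsto(f(T^nx))_n$ produces a finite shift-invariant measure on $\{0,1\}^{\Z^3}$. Step 2 and the ergodic decomposition of this measure give convergence almost everywhere on $\{f^*>0\}$.

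It remains to consider $X_0:=\{f^*=0\}$. By transference of Proposition \ref{prop:single},
\[
\nu\{\mathcal E_Rf>\alpha K\}\lesssim\alpha^{-q_0}K^{p_c-q_0}\nu(F).
\]
So $K^{-1}\mathcal E_Rf\to0$ almost everywhere along dyadic $R$. For fixed $D$ and large $\la$ we have $\Omega_\la\le\Omega'_\la*\phi_D$, where $\Omega'_\la$ is defined with $2C_0$ in place of $C_0$. The kernel $K^{-1}\Omega'_\la$ is a positive combination of spherical averages, with bounded total weight. Therefore $\limsup_\la A^c_\la f\lesssim A^c_*(\phi_Df)$. The right side tends to $0$ in $L^2(X_0)$ as $D\to\infty$. This completes the proof of (ii) and of the lacunary statement.

\smallskip\noindent\textbf{Step 4.}
Let $1\le p<p_c$ and choose $3-c<\alpha<3/p$. On $\T^3$ let $T_j$ add $\sqrt2$ to the $j$th coordinate, and let $f(x):=\|x\|^{-\alpha}\in L^p$. The points $n\sqrt2$, $R\le n\le2R$, are $O(1/R)$-dense modulo $1$. So for every $x$ there is $n\in[R,2R]^3\cap\Z^3$ with $f(T^nx)\gtrsim R^\alpha$. For $\la=Q(n)$ we get $A^c_\la f(x)\gtrsim R^{\alpha-3+c}$, which tends to infinity with $R$. \qed

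\end{document}
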